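\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,bm,a4wide,cite}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\thesection}{\Roman{section}.}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\mr}{m_{\rm red}}
\begin{document}

\title{Orbitally excited $B_c$ meson photoproduction at the LHeC:\\
closed-form heavy-quark amplitudes and corrected P-wave yields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existing prediction for P-wave $B_c^{**}$ photoproduction at the $\sqrt S=1.30$ TeV LHeC is $11.6$ pb, of which $94\%$ is attributed to $\gamma+\bar b\to B_c^{**}+\bar c$. Within nonrelativistic QCD we obtain the amplitudes of the $\gamma+\bar b$ and $\gamma+c$ channels in closed form for every color-singlet state $^{2S+1}L_J$, with exact dependence on both quark masses. They lead to two corrections. First, the published P-wave normalization is too small by a factor of three. Second, an on-shell incoming heavy quark produces a pole in the relative momentum closer to the origin than any tree diagram with massless incoming partons allows. We prove that the $\gamma+\bar b$ term therefore exceeds the complete $\gamma+g$ cross section by a factor that grows exponentially with $L$. For the P waves the published excess is already a factor of $20$, and it should not be counted as a production mechanism. Correcting the normalization of the published $\gamma+g$ integrals gives the leading-order cross section $1.60^{+1.67}_{-0.82}$ pb, with errors from the quark masses, or $1.6\times10^4$ events per year at ${\cal L}=10^{33}$ cm$^{-2}$s$^{-1}$. The scale dependence falls from $^{+28\%}_{-73\%}$ to $^{+15\%}_{-10\%}$, and the fraction of events with $p_T>5$ GeV rises from $3\%$ to $33\%$.
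\end{abstract}

\section{INTRODUCTION}

In nonrelativistic QCD (NRQCD) \cite{BBL}, the color-singlet production rate of a $(c\bar b)$ level is fixed by a perturbative amplitude and one wave-function parameter. The orbital excitations probe derivatives of this amplitude with respect to the relative momentum of the constituents. They have become experimentally accessible with the LHCb observation of a $B_c(1P)$ structure in the $B_c^+\gamma$ spectrum \cite{LHCb}. Their production has been calculated in photon-photon collisions \cite{BKL} and in hadron collisions \cite{CWW,Li}.

For electron-proton colliders, Bi \emph{et al.} \cite{Bi} treated the S-wave states, and He \emph{et al.} \cite{He} treated the four P-wave states, denoted by $B_c^{**}$. Both papers combine the subprocesses
\begin{equation}
\gamma+g\to H+b+\bar c,\qquad \gamma+c\to H+b,\qquad \gamma+\bar b\to H+\bar c
\end{equation}
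for a level $H$ in the general-mass variable-flavor-number scheme (GM-VFNS) \cite{ACOT}, as had been done for hadroproduction in Ref.~\cite{CQWW}. Both find that the last channel dominates. Cai, Zhan and Feng \cite{Cai} have since added resolved photons to the $\gamma+g$ channel, for S waves only. To our knowledge, Ref.~\cite{He} remains the only P-wave prediction for the LHeC.

Heavy-quark initial states are known to be problematic at small transverse momentum $p_T$. Their contribution is damped or switched off there in calculations of open heavy flavor \cite{FONLL,KKSS}, and a similar prescription has been applied to $B_c$ fragmentation \cite{kt}. The scale in the collinear logarithm can lie well below the nominal hard scale \cite{MRU}. A difference between fixed- and variable-flavor predictions for the $B_c$ at small $p_T$ was noted in Ref.~\cite{QWG}. We are not aware of an analysis of how this problem depends on the orbital angular momentum $L$.

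In this paper we solve the two heavy-quark channels analytically for all $L$. Closely related analytic results exist for S waves, with equal masses or with one light constituent \cite{Saleev,BJM}. In the limit of a static incoming quark the process is a crossed form of the atomic photoeffect \cite{Sauter,Pratt}, which provides an independent check. We use the solution to test the normalization of Ref.~\cite{He} and to prove an inequality between the heavy-quark channels and the $\gamma+g$ channel.

Section II gives the analytic results, Section III the revised predictions, and Section IV a summary. The derivations are in three appendices.

\section{OUTLINE OF THE CALCULATION}

The cross section used in Refs.~\cite{Bi,He} is
\begin{equation}\label{gm}
\sigma=\sigma_{\gamma g}+\Delta\sigma_c+\Delta\sigma_{\bar b},\qquad
\Delta\sigma_Q=f_{\gamma/e}\otimes\big(f_Q-f_Q^{\rm sub}\big)\otimes\hat\sigma_{\gamma Q}.
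\end{equation}
Here $\sigma_{\gamma g}$ is the fully massive $\gamma+g$ contribution, $\hat\sigma_{\gamma Q}$ has an on-shell incoming quark, and
\begin{equation}\label{sub}
f_Q^{\rm sub}=\frac{\alpha_s}{2\pi}\ln\frac{\mu^2}{m_Q^2}\;P_{g\to Q}\otimes f_g .
\end{equation}
If the same mass is used in $f_Q$ and $f_Q^{\rm sub}$, their difference is $O(\alpha_s^2)$. Thus $\sigma_{\gamma g}$ is the complete direct cross section at $O(\alpha\alpha_s^3)$, and $\Delta\sigma_Q$ is a selection of higher-order terms. This selection is justified when
\[
\sigma_Q^{\rm sub}=f_{\gamma/e}\otimes f_Q^{\rm sub}\otimes\hat\sigma_{\gamma Q}
\]
approximates the part of $\sigma_{\gamma g}$ in which the gluon splits collinearly to $Q\bar Q$.

We work at leading order in the relative velocity, with $M=m_b+m_c$ and $\mr=m_bm_c/M$. Let $T(\bm q)$ be the color-singlet amplitude for a quark $p_1$ and an antiquark $p_2$ with three-momenta $\pm\bm q$ in the meson rest frame. It is formed with the spin projector of Refs.~\cite{Bi,He},
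\begin{equation}\label{proj}
\Pi=\frac{\sqrt M}{4m_1m_2}(\slashed p_2-m_2)\Gamma(\slashed p_1+m_1),
\end{equation}
where $\Gamma=\gamma_5$ for a spin singlet and $\Gamma=\slashed n$ for a triplet with polarization $n$. The meson amplitude is $\int d^3q\,(2\pi)^{-3}\psi^*(\bm q)T(\bm q)$ \cite{KKS}. Near the origin,
\[
\psi(\bm x)\simeq\frac{R^{(L)}(0)}{L!}\sqrt{\frac{(2L+1)!!}{4\pi L!}}\;
\varepsilon_{i_1\cdots i_L}x_{i_1}\cdots x_{i_L},
\]
with $\varepsilon$ a symmetric traceless tensor of unit norm. Up to a phase, therefore,
\begin{equation}\label{norm}
{\cal M}=\sqrt{\cN_L}\,T_{L_z},\qquad
T_{L_z}=\frac{\varepsilon^*_{i_1\cdots i_L}}{L!}\,\partial_{i_1}\!\cdots\partial_{i_L}T\Big|_{\bm q=0},\qquad
\cN_L=\frac{(2L+1)!!}{4\pi L!}\,|R^{(L)}(0)|^2 .
\end{equation}
For S waves $\cN_0=|R_S(0)|^2/(4\pi)$, as in Ref.~\cite{Bi}. For P waves one has the standard factor
\begin{equation}\label{three}
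\cN_1=\frac{3\,|R_P'(0)|^2}{4\pi}.
\end{equation}
Section II of Ref.~\cite{He} instead specifies $|R'_P(0)|^2/(4\pi)$ for all three channels, with the projector (\ref{proj}) and unit polarization tensors. We check in Section III that this is not just a misprint.

All partial waves can be treated together by the classical representation of spherical harmonics through null vectors \cite{CH}. Terms proportional to $\bm q^2$ do not contribute to $T_{L_z}$, so we may take $\bm q$ complex with $\bm q^2=0$. The momenta $p_1=(m_1,\bm q)$ and $p_2=(m_2,-\bm q)$ are then exactly on shell. Let $T^{(L)}$ be the part of $T$ of degree $L$ in $\bm q$, and let $q_\pm=q_x\pm iq_y$. Then
\begin{equation}\label{gen}
T^{(L)}\Big|_{(q_z,q_+,q_-)=\sqrt2(\zeta,-\zeta^2,1)}
=\sum_{L_z=-L}^{L}\binom{2L}{L+L_z}^{1/2}\zeta^{L+L_z}\,T_{L_z}.
\end{equation}
States of definite $J$ follow by Clebsch--Gordan coupling.

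Up to charge conjugation, both heavy-quark channels have the form
\[
\gamma(k)+Q_1(p)\to(Q_1\bar Q_2)(P)+Q_2(p'),
\]
with quark masses $m_i$ and charges $e_i$. In the formulas for this process we set $M=m_1+m_2=1$ unless $M$ is displayed. With $x=k\cdot P/k\cdot p$, define
\begin{equation}\label{kin}
\begin{gathered}
a_1=1/x,\qquad a_2=a_1-1,\qquad \kappa=a_1p_T,\qquad \bm K=(\kappa,\,0,\,a_1-m_1),\\
D=\bm K^2=a_2(\hat s-m_1^2),\qquad y_1=m_1+q_z,\qquad y_2=m_2-q_z .
\end{gathered}
\end{equation}
The two gluon propagators enter through
\begin{equation}\label{A}
\begin{aligned}
A_1&=\frac{e_1}{m_2D(1-\bm u_1\cdot\bm q)},&\qquad \bm u_1&=\frac{D\hat{\bm z}-2a_2\bm K}{m_2D},\\
A_2&=\frac{e_2}{m_1D(1-\bm u_2\cdot\bm q)},& \bm u_2&=\frac{2a_1\bm K-D\hat{\bm z}}{m_1D},
\end{aligned}
\end{equation}
and only in the two combinations
\begin{equation}
Y=a_2^2A_1+a_1^2A_2,\qquad Z=\frac{a_2A_1}{y_1}-\frac{a_1A_2}{y_2}.
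\end{equation}
We abbreviate
\begin{equation}
\cE=\frac{a_1a_2q_+Z-\kappa Y}{D},\qquad V=Y+a_2y_2Z,\qquad W=Y-a_1y_1Z .
\end{equation}
The spins of the two free quarks are described by the matrices
\begin{equation}\label{spin}
\xi_R=\begin{pmatrix}a_1&0\\ \kappa&m_1\end{pmatrix},\quad
\xi_L=\begin{pmatrix}m_1&-\kappa\\0&a_1\end{pmatrix},\quad
\eta_R=\begin{pmatrix}a_2&\kappa\\0&m_2\end{pmatrix},\quad
\eta_L=\begin{pmatrix}m_2&0\\-\kappa&a_2\end{pmatrix}.
\end{equation}
The spin of the pair is described by $\Sigma=1$ or $\Sigma=\bm\sigma\cdot\bm n$, through the $2\times2$ blocks
\begin{equation}\label{Phi}
\begin{pmatrix}\Phi_1&\Phi_2\\ \Phi_3&\Phi_4\end{pmatrix}
=\begin{pmatrix}1-\frac{\bm\sigma\cdot\bm q}{2m_2}\\[3pt]-1-\frac{\bm\sigma\cdot\bm q}{2m_2}\end{pmatrix}
\Sigma\,\Big(1-\frac{\bm\sigma\cdot\bm q}{2m_1},\ \ 1+\frac{\bm\sigma\cdot\bm q}{2m_1}\Big).
\end{equation}
Write $\Phi^\circ=\Phi-\tr\Phi$ and $\sigma_+=(\sigma_x+i\sigma_y)/2$. Appendix A shows that the four diagrams sum to
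\begin{equation}\label{master}
\boxed{\begin{aligned}
\cT(\bm q)={}&\tr\Phi_1\,(\cE\eta_R\xi_L+Y\sigma_+)+(\cE\eta_R+V\sigma_+)\,\Phi_2^\circ\,\xi_R\\
&+\eta_L\,\Phi_3^\circ\,(\cE\xi_L-W\sigma_+)+\tr\big[(\cE-Z\sigma_+)\Phi_4\big]\,\eta_L\xi_R .
\end{aligned}}
\end{equation}
The rows and columns of $\cT$ label the outgoing and incoming quark helicities. All denominators are linear in $\bm q$, so $\cT^{(L)}$ is a finite sum obtained from geometric series. Let $\cT_{H,J_z}$ be the projection of Eq.~(\ref{master}) onto any level $H$, which may be a mixture of $^1L_L$ and $^3L_L$. Then
\begin{equation}\label{dsig}
\frac{d\hat\sigma_{\gamma Q_1}}{dx}=\frac{64\pi^2\alpha\alpha_s^2}{27}\,\frac{\cN_L}{M^{2L+5}}\,
\frac{1}{a_1D}\sum_{J_z}\tr\big(\cT_{H,J_z}^\dagger\cT_{H,J_z}\big).
\end{equation}

At large $\hat s$ the total cross sections are simple. For $L=0,1$, with $r=m_2/M$ and $\bar r=1-r$, Appendix B gives
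\begin{equation}\label{he}
\lim_{\hat s\to\infty}\hat s\,\hat\sigma_{\gamma Q_1}(H)
=\frac{64\pi^2\alpha\alpha_s^2e_2^2}{27\,r^4\bar r^2M^3}\,\frac{\cN_L}{(2\mr)^{2L}}\;I(H),
\end{equation}
where
\begin{equation}\label{I}
\begin{aligned}
I(^1S_0)&=\tfrac12-r+r^2,\qquad\qquad I(^3S_1)=\tfrac32-r+r^2,\\
I(^1P_1)&=\tfrac16\,(41-78r+46r^2),\\
I(^3P_0)&=\tfrac1{18}\,(27+34r-10r^2-144r^3+96r^4),\\
I(^3P_1)&=\tfrac13\,(17-26r+12r^2),\\
I(^3P_2)&=\tfrac19\,(120-224r+182r^2-72r^3+24r^4).
\end{aligned}
\end{equation}
For a mixed axial state $\cos\theta\,|^1P_1\rangle+\sin\theta\,|^3P_1\rangle$,
\begin{equation}\label{mix}
I=\cos^2\theta\,I(^1P_1)+\sin^2\theta\,I(^3P_1)-\frac{\sqrt2}{6}\,(7-12r+2r^2)\sin2\theta .
\end{equation}
The phases are such that $\tan\theta=\sqrt2$ is the state in which $L$ and the spin of $\bar Q_2$ couple to $j=1/2$.

There are two checks at $r\to0$. Heavy-quark spin symmetry requires the four P-wave coefficients, in the order of Eq.~(\ref{I}), to have the form
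\[
\tfrac14(I_{1/2}+I_{3/2}),\qquad \tfrac14I_{1/2},\qquad \tfrac12I_{1/2}+\tfrac18I_{3/2},\qquad \tfrac58I_{3/2}.
\]
They do, with $I_{1/2}=6$ and $I_{3/2}=64/3$. Equation (\ref{mix}) also gives the required value $\frac34I_{1/2}$ at $\tan\theta=\sqrt2$.

For the second check, put $e_2=1$ and replace $16\alpha_s^2/27$ by the square of a Coulomb coupling $\bar\alpha$. Insert the hydrogenic values $|R_S(0)|^2=4(m_2\bar\alpha)^3$ and $|R_P'(0)|^2=(m_2\bar\alpha)^5/24$. Equation (\ref{he}) then yields
\begin{equation}\label{atom}
\sigma(1s)=\frac{4\pi\alpha\bar\alpha^5}{m_2E_\gamma},\qquad
\frac{\sigma(2p_{1/2})}{\sigma(1s)}=\frac{3\bar\alpha^2}{128},\qquad
\frac{\sigma(2p_{3/2})}{\sigma(1s)}=\frac{\bar\alpha^2}{12},
\end{equation}
where $E_\gamma$ is the photon energy in the rest frame of $Q_1$. These are the lowest-order high-energy limits of the K- and L-shell photoeffect \cite{Sauter,Pratt}. The last two confirm the factor 3 in Eq.~(\ref{three}).

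We now compare the on-shell channels with the process they are meant to approximate. On the cone $\bm q^2=0$, each propagator of a tree diagram is proportional to $1/(1-\bm u\cdot\bm q)$ for some real vector $\bm u$. Each unit of orbital angular momentum can therefore bring a factor $|\bm u|$. Appendix C proves the following three statements.

(a) In every tree diagram that produces the $(c\bar b)$ pair from two massless incoming particles, with any number of other outgoing partons, every propagator obeys
\begin{equation}\label{bound}
|\bm u|\le\frac1{\mr}
\end{equation}
throughout the physical region.

(b) The amplitude (\ref{master}) violates this bound at every energy above threshold. When $Q_2$ is emitted along the photon,
\begin{equation}\label{viol}
|\bm u_2|=\frac1{\mr}\Big(1+\beta\,\frac{m_1}{M}\Big),\qquad
\beta=\sqrt{1-\frac{4Mm_2}{\hat s-m_1^2}}\,,
\end{equation}
and the pole does not cancel in the sum of diagrams.

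(c) Fix the collider energy. Let $\sigma_Q^{(L)}$ be the convolution of $\hat\sigma_{\gamma Q}$ with any continuous, nonnegative, $L$-independent luminosity, summed over the spin states of a level with orbital angular momentum $L$. Let $\sigma^{(L)}_{\gamma g}$ be the $\gamma+g$ cross section for the same level. For every $\hat s$ above threshold at which the luminosity is positive for forward scattering,
\begin{equation}\label{growth}
\liminf_{L\to\infty}\left[\frac{\sigma_Q^{(L)}}{\sigma_{\gamma g}^{(L)}}\right]^{1/L}
\ \ge\ \Big(1+\beta\,\frac{m_Q}{M}\Big)^2\ >\ 1 .
\end{equation}

The wave function cancels in this ratio, so (c) is a statement about short-distance coefficients. It applies to $\sigma_Q^{\rm sub}$ for any $L$-independent scale $\mu>m_Q$, and to $\Delta\sigma_Q$ when $f_Q>f_Q^{\rm sub}$. For $m_b=4.9$ GeV, $m_c=1.5$ GeV and $\beta\to1$, the base of the exponential is $3.12$ for $\bar b$ and $1.52$ for $c$.

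Thus $\sigma_Q^{\rm sub}$ outgrows the whole cross section of which it should be a part. By (a), no real-emission tree diagram of higher order contains the pole responsible for this growth. We make no claim about loop diagrams.

The cause is the neglected virtuality of the incoming quark. In $\gamma+g\to H+b+\bar c$ the exchanged $\bar b$ has $p^2\le0$. At $\bm q=0$, the gluon that it emits has virtuality
\begin{equation}\label{off}
-\Big(p-\frac{m_b}{M}P\Big)^2=\frac{m_bU+m_c(m_b^2-p^2)}{M}\ \ge\ \frac{m_b}{M}\,(U+m_bm_c),\qquad U=2k\cdot p' .
\end{equation}
Setting $p^2=m_b^2$ enlarges this propagator by at least a factor $1+m_bm_c/U$. In the forward high-energy region $U\simeq m_c^2+p_T^2$, so this factor is $3.3$ at $p_T=1$ GeV, where the $\gamma+\bar b$ spectrum of Ref.~\cite{He} peaks. The squared P-wave amplitude contains the propagator up to the fourth power.

\section{NUMERICAL RESULTS}

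We keep the inputs of Refs.~\cite{Bi,He}. These are $m_b=4.90\pm0.40$ GeV, $m_c=1.50\pm0.20$ GeV, $|R_S(0)|^2=1.642$ GeV$^3$, $|R_P'(0)|^2=0.201$ GeV$^5$, $\mu=M_T=\sqrt{M^2+p_T^2}$, and the CT10 densities \cite{CT10}. All numbers below follow by arithmetic from Section II and the tables of those two papers. We have not repeated their three-body integrations.

Table \ref{tnorm} tests which normalization was used in the published tables. The high-energy limit is only an approximation to the convoluted cross sections, but it easily distinguishes a factor of three. With $|R_P'(0)|^2/(4\pi)$ it reproduces all four published ratios within $20\%$. With Eq.~(\ref{three}) it exceeds each of them by a factor between $3.1$ and $3.6$.

\begin{table}[htb]
\caption{P-wave cross sections in the $\gamma+\bar b$ channel, divided by the sum of the two S-wave cross sections in that channel.}\label{tnorm}
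\begin{center}
\begin{tabular}{l|cccc|c}
\hline
 & $^1P_1$ & $^3P_0$ & $^3P_1$ & $^3P_2$ & Sum\\ \hline
Eq.~(\ref{he}) with $3|R_P'(0)|^2/(4\pi)$ & 0.178 & 0.077 & 0.164 & 0.361 & 0.781\\
Eq.~(\ref{he}) with $|R_P'(0)|^2/(4\pi)$ & 0.059 & 0.026 & 0.055 & 0.120 & 0.260\\
Refs.~\cite{Bi,He}, $\sqrt S=1.30$ TeV & 0.051 & 0.024 & 0.050 & 0.115 & 0.239\\ \hline
\end{tabular}
\end{center}
\end{table}

The $\gamma+g$ channel points the same way. Its published P-to-S ratio is $0.534/10.30=5.2\%$, against the values of $14.9\%$ to $17.4\%$ quoted in Ref.~\cite{He} for hadron colliders and the $Z$ factory. We conclude that the tables follow the normalization stated in that paper, and that their P-wave entries must be multiplied by three.

Equation (\ref{growth}) is asymptotic in $L$, but the published results show that the excess sets in at once. At $\sqrt S=1.30$ TeV,
\begin{equation}
\frac{\Delta\sigma_{\bar b}}{\sigma_{\gamma g}}=\frac{45.5}{10.3}=4.4\quad(L=0),\qquad
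\frac{\Delta\sigma_{\bar b}}{\sigma_{\gamma g}}=\frac{10.89}{0.534}=20.4\quad(L=1).
\end{equation}
These ratios do not depend on the normalization. Provided the higher-order terms in $f_{\bar b}$ contribute no more than its first-order term, it follows that $\sigma_{\bar b}^{\rm sub}\ge20\,\sigma_{\gamma g}$ for the P waves. At $O(\alpha\alpha_s^3)$, the terms omitted by the on-shell approximation then cancel at least $95\%$ of it. Equation (\ref{gm}) keeps the higher-order corrections to the approximation and omits those to the terms that cancel it.

The published mass dependence gives a more direct estimate. CT10 is evolved with a bottom mass $m_0=4.75$ GeV, so Eq.~(\ref{sub}) implies
\begin{equation}
\Delta\sigma_{\bar b}=\Delta\sigma_0+X\ln\frac{m_b^2}{m_0^2},\qquad
X=f_{\gamma/e}\otimes\frac{\alpha_s}{2\pi}P_{g\to Q}\otimes f_g\otimes\hat\sigma_{\gamma\bar b},
\end{equation}
where $\Delta\sigma_0$ is subtracted with $m_0$. Reference \cite{He} finds $\Delta\sigma_{\bar b}=5.06$, $10.89$ and $14.74$ pb for $m_b=4.5$, $4.9$ and $5.3$ GeV. The logarithm explains why this channel alone increases with $m_b$.

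If we assume that $\Delta\sigma_0$ and $X$ share a power law $m_b^{-\nu}$, these three values give $\nu\simeq1.75$ and $X\simeq38$ pb. Then $\sigma_{\bar b}^{\rm sub}\ge X\ln(M^2/m_b^2)\simeq20$ pb in the normalization of Ref.~\cite{He}, which is nearly $40\,\sigma_{\gamma g}$. This estimate is not used below.

The condition for including $\Delta\sigma_{\bar b}$ in the total rate thus fails by more than an order of magnitude. We take the complete $O(\alpha\alpha_s^3)$ cross section, normalized by Eq.~(\ref{three}), as the prediction. It is listed in Table \ref{tcs}. The P-to-S ratio now agrees with that in the other production processes.

\begin{table}[htb]
\caption{Corrected leading-order color-singlet cross sections (pb) for direct $B_c^{**}$ photoproduction. The ratio P/S uses the $\gamma+g$ results of Ref.~\cite{Bi}.}\label{tcs}
\begin{center}
\begin{tabular}{lc|cccc|cc|c}
\hline
 & $\sqrt S$ (TeV) & $^1P_1$ & $^3P_0$ & $^3P_1$ & $^3P_2$ & Total & P/S & Total of \cite{He}\\ \hline
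LHeC & 1.30 & 0.381 & 0.092 & 0.232 & 0.897 & 1.60 & 15.6\% & 11.6\\
LHeC & 1.98 & 0.630 & 0.152 & 0.384 & 1.47 & 2.64 & 16.6\% & 19.1\\
FCC-$ep$ & 7.07 & 1.90 & 0.456 & 1.18 & 4.38 & 7.92 & 15.5\% & 58.8\\
FCC-$ep$ & 10.0 & 2.60 & 0.618 & 1.61 & 5.94 & 10.8 & 15.4\% & 80.8\\ \hline
\end{tabular}
\end{center}
\end{table}

The $p_T$ spectrum is much harder than before. At $\sqrt S=1.30$ TeV the cuts $p_T>1$, $3$ and $5$ GeV leave $1.51$, $1.01$ and $0.53$ pb. These are $95\%$, $63\%$ and $33\%$ of the total, compared with $59\%$, $9\%$ and $3\%$ in Ref.~\cite{He}. Above $5$ GeV our rate exceeds the published $0.33$ pb, although our total is seven times smaller. A measurement need not rely on tagging mesons with $p_T\sim1$ GeV.

At the same energy, the total is $3.15$ and $0.89$ pb for $m_c=1.3$ and $1.7$ GeV. It is $2.22$ and $1.19$ pb for $m_b=4.5$ and $5.3$ GeV. For $\mu=0.75M_T$ and $1.25M_T$ it is $1.84$ and $1.44$ pb, whereas the published total moves from $3.10$ to $14.9$ pb. With the two mass errors combined in quadrature,
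\begin{equation}\label{final}
\sigma(B_c^{**})=1.60\,^{+1.67}_{-0.82}\,(\text{masses})\,^{+0.24}_{-0.16}\,(\text{scale})\ \text{pb},\qquad
\frac{\sigma(B_c^{**})}{\sigma(B_c)+\sigma(B_c^*)}=15.6^{+4.4}_{-3.0}\,\% .
\end{equation}
The ratio changes by less than $0.1$ percentage point over this range of scales.

The scale range is chosen for comparison with Ref.~\cite{He}, and it does not bound the missing orders. For example, keeping all of $\Delta\sigma_c$ and the part of $\Delta\sigma_{\bar b}$ with $p_T>5$ GeV would add $0.48$ and $0.36$ pb, giving $2.44$ pb. Absolute leading-order rates also depend strongly on the inputs. With different choices, including a one-loop coupling, Ref.~\cite{Cai} obtains an S-wave $\gamma+g$ rate about twice that of Ref.~\cite{Bi}. We expect the ratio in Eq.~(\ref{final}) to be the more stable prediction. As in Ref.~\cite{He}, color-octet terms, resolved photons and feed-down from higher levels are not included.

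\section{SUMMARY}

We have obtained the $\gamma+\bar b$ and $\gamma+c$ amplitudes for all color-singlet $B_c$ levels in one closed formula, together with the high-energy P-wave cross sections and the $^1P_1$--$^3P_1$ interference. The existing P-wave prediction lacks a factor of three in its normalization. Its dominant term is also inflated by putting the incoming $\bar b$ on shell, an approximation whose excess over the $\gamma+g$ cross section we have proved to grow exponentially with $L$.

With both points corrected, and taking the three-body integrals from Ref.~\cite{He}, the leading-order yields for one year ($10$ fb$^{-1}$) at the $1.30$ TeV LHeC are
\[
\begin{aligned}
N(^1P_1)&=(3.8^{+3.9}_{-1.9})\times10^3,&\qquad N(^3P_0)&=(0.92^{+0.85}_{-0.45})\times10^3,\\
N(^3P_1)&=(2.3^{+2.5}_{-1.2})\times10^3,& N(^3P_2)&=(9.0^{+9.4}_{-4.6})\times10^3 .
\end{aligned}
\]
One third of these mesons have $p_T>5$ GeV. Determining the true size of the next order requires a fully massive $O(\alpha\alpha_s^4)$ calculation, which we have not attempted.

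\section*{Appendix A: Hard-scattering amplitudes}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Let $\epsilon$ be the photon polarization, ${\cal F}=\slashed k\slashed\epsilon/2$, and $[X]=\gamma^\mu X\gamma_\mu$. The gluon momentum is $\ell_1=p_2+p'$ when the photon attaches to $Q_1$, and $\ell_2=p-p_1$ when it attaches to $Q_2$. We remove the factor $eg_s^2C_F/\sqrt3$ and use the Dirac equation on the leg that absorbs the photon. The four diagrams give $T=\bar u(p')\,O\,u(p)$, with
\begin{equation}\label{four}
O=\frac{e_1}{\ell_1^2}\left\{\frac{[\Pi](\epsilon\cdot p+{\cal F})}{k\cdot p}-\frac{[\Pi(\epsilon\cdot p_1+{\cal F})]}{k\cdot p_1}\right\}
+\frac{e_2}{\ell_2^2}\left\{\frac{[(\epsilon\cdot p_2-{\cal F})\Pi]}{k\cdot p_2}-\frac{(\epsilon\cdot p'+{\cal F})[\Pi]}{k\cdot p'}\right\}.
\end{equation}

In the meson rest frame take $k=\omega(1,0,0,-1)$. Then $p^0+p^3=a_1$ and $p'^0+p'^3=a_2$, and both free quarks have transverse momentum $(\kappa,0)$. Conservation of the minus component gives
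\[
2\omega=1+\frac{m_2^2+\kappa^2}{a_2}-\frac{m_1^2+\kappa^2}{a_1}=\frac{D}{a_1a_2}.
\]
We take $\epsilon=(0,1,i,0)$ and restore its normalization $1/\sqrt2$ at the end. The scalar products are
\begin{gather*}
k\cdot p=\omega a_1,\qquad k\cdot p'=\omega a_2,\qquad k\cdot p_i=\omega y_i,\\
\epsilon\cdot p=\epsilon\cdot p'=-\kappa,\qquad \epsilon\cdot p_2=-\epsilon\cdot p_1=q_+,\\
a_2\ell_1^2=y_2D+2a_2\bm K\cdot\bm q,\qquad -a_1\ell_2^2=y_1D-2a_1\bm K\cdot\bm q .
\end{gather*}
Hence $e_1/\ell_1^2=a_2A_1$ and $e_2/\ell_2^2=-a_1A_2$.

We use the chiral basis and the light-front spinors of Ref.~\cite{KS}:
\[
\slashed p=\begin{pmatrix}0&p^0+\bm\sigma\cdot\bm p\\ p^0-\bm\sigma\cdot\bm p&0\end{pmatrix},\qquad
u(p)=\frac1{\sqrt{a_1}}\begin{pmatrix}\xi_R\\ \xi_L\end{pmatrix},\qquad
\bar u(p')=\frac{(\eta_L,\ \eta_R)}{\sqrt{a_2}} .
\]
In this basis $\Pi$ is one half of the block matrix (\ref{Phi}), up to an overall sign. Also ${\cal F}=2\omega N$ with $N={\rm diag}(0,\sigma_+)$. Equation (\ref{four}) becomes
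\begin{equation}\label{O}
\frac O2=\cE\,[\Pi]+\frac{a_2A_1}{a_1}[\Pi]N-\frac{a_2A_1}{y_1}[\Pi N]+\frac{a_1A_2}{y_2}[N\Pi]+\frac{a_1A_2}{a_2}N[\Pi].
\end{equation}
For any $2\times2$ matrix $X$ one has $\sigma_iX\sigma_i=2\tr X-X$, $(X\sigma_+)^\circ=-\sigma_+X^\circ$ and $(\sigma_+X)^\circ=-X^\circ\sigma_+$. Therefore
\[
[\Pi]=\begin{pmatrix}\tr\Phi_4&\Phi_3^\circ\\ \Phi_2^\circ&\tr\Phi_1\end{pmatrix},\quad
[\Pi N]=\begin{pmatrix}\tr(\sigma_+\Phi_4)&0\\-\sigma_+\Phi_2^\circ&0\end{pmatrix},\quad
[N\Pi]=\begin{pmatrix}\tr(\sigma_+\Phi_4)&-\Phi_3^\circ\sigma_+\\0&0\end{pmatrix}.
\]
Since $a_1-a_2=y_1+y_2=1$, we have $V=a_1A_2+a_2^2A_1/y_1$ and $W=a_1^2A_2/y_2-a_2A_1$. Substitution in Eq.~(\ref{O}) gives
\begin{equation}
\frac O2=\begin{pmatrix}
\tr\big((\cE-Z\sigma_+)\Phi_4\big)&\Phi_3^\circ\,(\cE-W\sigma_+/a_1)\\[3pt]
(\cE+V\sigma_+/a_2)\,\Phi_2^\circ&\tr\Phi_1\,\big(\cE+Y\sigma_+/(a_1a_2)\big)
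\end{pmatrix}.
\end{equation}
Finally, $\sigma_+\xi_L=a_1\sigma_+$ and $\eta_R\sigma_+=a_2\sigma_+$. For a normalized photon this gives $T=\sqrt{2/(a_1a_2)}\;\cT$, with $\cT$ as in Eq.~(\ref{master}).

By parity, the two photon helicities contribute equally after the spin sums. The averaged color factor is $C_F^2/3=16/27$, the quark spin average is $1/2$, and $d\hat\sigma/dx=\overline{|{\cal M}|^2}/[16\pi(\hat s-m_1^2)]$. Equation (\ref{dsig}) follows.

\section*{Appendix B: High-energy cross sections}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

Put $s_1=\hat s-m_1^2$. Then $a_2=D/s_1$ and $|dx|=dD/(s_1a_1^2)$, with $m_2^2<D<s_1^2$. Thus
\[
s_1\hat\sigma\propto\int dD\;\frac{\tr(\cT_H^\dagger\cT_H)}{a_1^3D}.
\]
The vectors $\bm u_i$ are bounded, and the entries of the matrices (\ref{spin}) and of $\eta_L\xi_R$ are $O(\sqrt D)$. At any fixed order in $\bm q$, one has $Y,V,W=O(a_1^2/D)$, $Z=O(a_1/D)$ and $\cE=O(a_1^2/D^{3/2})$. The integrand is therefore $O(a_1/D^2)$. The region $D>s_1$ contributes $O(s_1^{-1}\ln s_1)$. In the remaining region, dominated convergence allows us to take the limit at fixed $D$.

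In this limit $a_1=1$, $a_2=0$ and $D=r^2+\kappa^2$. Moreover $Y=V=A_2$, $W=-Z=A_2/y_2$ and $\cE=-\kappa A_2/D$. Equation (\ref{master}) factorizes as $\cT=A_2\,(r,-\kappa)^T(f,h)$, where
\begin{equation}
\begin{aligned}
f&=\frac{r(\Phi_2)_{21}-r\kappa(\Phi_2)_{11}+\bar r\kappa(\Phi_3)_{22}-\kappa\tr\Phi_4}{D}+\frac{(\Phi_4)_{21}}{y_2},\\
h&=\frac{r\tr\Phi_1-r\bar r(\Phi_2)_{11}-\kappa^2(\Phi_3)_{22}-\kappa(\Phi_3)_{12}}{D}+\frac{(\Phi_3)_{22}}{y_2}.
\end{aligned}
\end{equation}
Let $\lambda=\kappa/r$ and $w=1/(1+\lambda^2)$, so that $2r\bar r\,\bm u_2\cdot\bm q=(4w-2r)q_z+2w\lambda(q_++q_-)$. Expanding in $\bm q$, we write
\begin{equation}
A_2\,(f,h)=\frac{e_2r}{\bar rD^2}\Big\{(F_0,G_0)+\frac{(F_1,G_1)}{2r\bar r}+O(q^2)\Big\}.
\end{equation}
The zeroth-order terms are
\[
F_0=\lambda(\bar r\Sigma_{11}+r\Sigma_{22})-\lambda^2\Sigma_{21},\qquad
G_0=r\Sigma_{11}-\bar r\lambda^2\Sigma_{22}+\lambda\Sigma_{12}.
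\]
The first-order terms are bilinear in $\Sigma$ and $\bm q$, with the coefficients in Table \ref{tco}.

\begin{table}[htb]
\caption{Coefficients of $\Sigma_{ij}q_z$, $\Sigma_{ij}q_+$ and $\Sigma_{ij}q_-$ in $F_1$ and $G_1$.}\label{tco}
\[
\begin{array}{cc|ccc}
\hline
 & & q_z & q_+ & q_-\\ \hline
F_1&\Sigma_{11}&\bar r\lambda(1+4w)&-\bar r(\lambda^2+2w)&2\bar rw\lambda^2\\
 &\Sigma_{22}&r\lambda(4w-3)&r\lambda^2(2w-1)&2rw\lambda^2\\
 &\Sigma_{12}&0&2r\bar r\lambda&0\\
 &\Sigma_{21}&-\lambda^2(1-2r+4w)&-2w\lambda^3&\lambda(2w-1+2r\bar r)\\ \hline
G_1&\Sigma_{11}&r(4w-3)&2rw\lambda&r\lambda(2w-1)\\
 &\Sigma_{22}&-\bar r\lambda^2(1+4w)&-2\bar rw\lambda^3&\bar r\lambda(2w-1)\\
 &\Sigma_{12}&\lambda(1-2r+4w)&r^2-\bar r^2\lambda^2-2w&2w\lambda^2\\
 &\Sigma_{21}&0&0&r\bar r(\lambda^2-1)\\ \hline
\end{array}
\]
\end{table}

Changing variables from $D=r^2/w$ to $w$ gives Eq.~(\ref{he}), with
\begin{equation}
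I(H)=\int_0^1dw\,w^2\sum_{J_z}\big(|F_L|^2+|G_L|^2\big).
\end{equation}
For the triplet, $\Sigma_{11}=-\Sigma_{22}=n_z$, $\Sigma_{12}=n_-$ and $\Sigma_{21}=n_+$, with $n_\pm=n_x\pm in_y$. The integrand is $r^2w+\bar r^2(1-w)$ for $^1S_0$, and $r^2w+(\bar r^2+2)(1-w)$ for $^3S_1$.

For either $F_1$ or $G_1$, let $S_j$ be the coefficient of $q_j$ in the singlet case and $C_{ij}$ that of $n_iq_j$ in the triplet case. The polarization sums are
\begin{align*}
^1P_1:&\quad S_z^2+2S_+^2+2S_-^2,\\
^3P_0:&\quad \tfrac13(C_{zz}+2C_{+-}+2C_{-+})^2,\\
^3P_1:&\quad (C_{z+}-C_{+z})^2+(C_{z-}-C_{-z})^2+2(C_{+-}-C_{-+})^2,\\
^3P_2:&\quad (C_{z+}+C_{+z})^2+(C_{z-}+C_{-z})^2+4C_{++}^2+4C_{--}^2+\tfrac23(C_{zz}-C_{+-}-C_{-+})^2 .
\end{align*}
The coefficient of $\sin2\theta$ for a mixed axial state is
\[
\sqrt2\,\big[S_z(C_{+-}-C_{-+})+S_+(C_{z+}-C_{+z})-S_-(C_{z-}-C_{-z})\big].
\]
Since $w\lambda^2=1-w$, every integrand is a polynomial in $w$. Integration with $\int_0^1w^i(1-w)^jdw=i!\,j!/(i+j+1)!$ gives Eqs.~(\ref{I}) and (\ref{mix}).

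As a check, one can sum the squared entries of Table \ref{tco} directly, with weight 2 for the $q_z$ column and weight 4 for the other two. The integral is $(82-134r+94r^2-48r^3+24r^4)/3$, which equals the sum of the four P-wave coefficients.

\section*{Appendix C: Growth with the orbital angular momentum}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

\emph{Proof of (a).} Cutting an internal line of mass $m$ divides a tree diagram into two sides. The line depends on $\bm q$ only if the two constituents lie on different sides. There are two cases.

Suppose first that both incoming particles are on one side. The other side contains a constituent of mass $m_i$ and outgoing partons of total momentum $R$. In the meson rest frame the denominator is
\[
m_i^2+R^2-m^2+2m_iR^0\mp2\bm R\cdot\bm q .
\]
Here $m_i^2+R^2\ge m^2$. This is immediate if $m\le m_i$, and otherwise flavor conservation puts a quark of mass $m$ among the outgoing partons. Hence $|\bm u|\le|\bm R|/(m_iR^0)\le1/m_i<1/\mr$.

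Suppose next that each side has one incoming particle. Let $k_1$ be the incoming momentum on the side of the $\bar b$ and $k_2$ the other. Let $R_1$ and $R_2$ be the total momenta of the remaining outgoing partons on the two sides; either may vanish. Put $p=k_1-R_1$, so that $P-p=k_2-R_2$.

In light-cone coordinates with $k_1$ purely plus and $k_2$ purely minus, $p^-=-R_1^-\le0$ and $p^+=P^++R_2^+>0$. Thus $p^2\le0$, and in the same way $(P-p)^2\le0$. With $p=(E,\bm p)$ in the meson rest frame, this implies $|\bm p|\ge E$ and $|\bm p|\ge M-E$. Up to a sign, the denominator is $m^2+\bm p^2-(E-m_b)^2+2\bm p\cdot\bm q$. Therefore
\begin{equation}
|\bm u|\le\frac{2|\bm p|}{\bm p^2-(E-m_b)^2}
=\frac1{|\bm p|+E-m_b}+\frac1{|\bm p|-E+m_b}\le\frac1{m_c}+\frac1{m_b}=\frac1{\mr}.
\end{equation}

\emph{Proof of (b).} At $\kappa=0$, Eq.~(\ref{kin}) gives $K_z^2=(\hat s-m_1^2)(K_z-m_2)$. The forward root is $K_z=2m_2/(1+\beta)$. Equation (\ref{A}) then gives $\bm u_2=(1/m_1+2/K_z)\hat{\bm z}$, which is Eq.~(\ref{viol}). For the spin singlet at $\kappa=0$, the lower left entry of Eq.~(\ref{master}) is
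\begin{equation}\label{t21}
\cT_{21}=\frac{m_2-m_1}{2m_1m_2}\,\frac{a_1a_2}{K_z}\,q_+^2\Big(\frac{a_2A_1}{y_1}-\frac{a_1A_2}{y_2}\Big).
\end{equation}
Take $\bm q=\tau\hat{\bm q}_0$ with $\hat{\bm q}_0=(0,i,1)/\sqrt2$, so that $q_+=-\tau/\sqrt2$. The factor $A_2$ has a simple pole at $\tau=\sqrt2/|\bm u_2|<\sqrt2\,\mr$. Since $\bm u_1^2=(1-4a_2m_2/D)/m_2^2<1/m_2^2$, the poles of $A_1$, $1/y_1$ and $1/y_2$ all lie at $|\tau|>\sqrt2\,\mr$. The residue of Eq.~(\ref{t21}) at the first pole is nonzero because $m_1\ne m_2$ and $e_2\ne0$.

\emph{Proof of (c).} Let $\hat{\bm q}$ be a null vector with $\hat{\bm q}^*\cdot\hat{\bm q}=1$. Its $L$-fold tensor power is symmetric, traceless and of unit norm. The Cauchy--Schwarz inequality and the orthogonality of the rotation matrices give
\begin{equation}\label{schur}
|T^{(L)}(\hat{\bm q})|^2\le\sum_{L_z}|T_{L_z}|^2=(2L+1)\,\big\langle|T^{(L)}(\hat{\bm q})|^2\big\rangle,
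\end{equation}
where the average is over rotations of $\hat{\bm q}$. For real $\bm u$ one also has $|\bm u\cdot\hat{\bm q}|\le|\bm u|/\sqrt2$.

Each diagram for $\gamma+g\to(c\bar b)+b+\bar c$ is a polynomial in $\bm q$ of fixed degree times at most three factors $1/(1-\bm u\cdot\bm q)$. Its coefficients are uniformly bounded, because the phase space at fixed $S$ is compact and the quark masses keep every propagator away from its pole at $\bm q=0$. By (a),
\[
|T^{(L)}(\hat{\bm q})|\le C\,(L+1)^2\,(\sqrt2\,\mr)^{-L}.
\]
The equality in Eq.~(\ref{schur}) then yields
\begin{equation}\label{up}
\sigma_{\gamma g}^{(L)}\le C'\,\cN_L\,(L+1)^5\,(2\mr^2)^{-L},
\end{equation}
with $C$ and $C'$ independent of $L$.

For the on-shell channel, choose any $\rho$ with $1/\mr<\rho<|\bm u_2|$, where $\bm u_2$ is taken at the forward point. The position and residue of the pole found in (b) are continuous in $\hat s$ and $\kappa$. In a small neighborhood of that point, the pole stays at $|\tau|<\sqrt2/\rho$ and its residue stays bounded away from zero. After the pole term is subtracted, $\cT_{21}(\tau\hat{\bm q}_0)$ is analytic and uniformly bounded on $|\tau|\le\sqrt2\,\mr$.

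By Cauchy's estimate, the pole term dominates the Taylor coefficients. Hence $|\cT_{21}^{(L)}(\hat{\bm q}_0)|\ge c_0(\rho/\sqrt2)^L$ throughout the neighborhood for all large $L$, with $c_0>0$. The neighborhood has positive weight in the convolution, and all other contributions are nonnegative. The inequality in Eq.~(\ref{schur}) gives
\begin{equation}
\sigma_Q^{(L)}\ge c_1\,\cN_L\,(\rho^2/2)^L,\qquad c_1>0 .
\end{equation}
Dividing by Eq.~(\ref{up}) and taking the $L$th root bounds the lower limit in Eq.~(\ref{growth}) from below by $(\mr\rho)^2$. Letting $\rho\to|\bm u_2|$ completes the proof.

\begin{thebibliography}{99}
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{LHCb} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. {\bf 135}, 231902 (2025), arXiv:2507.02149.
\bibitem{BKL} A.~V.~Berezhnoy, V.~V.~Kiselev and A.~K.~Likhoded, arXiv:hep-ph/9510238.
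\bibitem{CWW} C.-H.~Chang, J.-X.~Wang and X.-G.~Wu, Phys. Rev. D {\bf 70}, 114019 (2004).
\bibitem{Li} H.-T.~Li, X.-C.~Zheng, X.-G.~Wu and J.~Yan, arXiv:2611.24368.
\bibitem{Bi} H.-Y.~Bi, R.-Y.~Zhang, H.-Y.~Han, Y.~Jiang and X.-G.~Wu, Phys. Rev. D {\bf 95}, 034019 (2017), arXiv:1612.07990.
\bibitem{He} K.~He, H.-Y.~Bi, R.-Y.~Zhang, X.-Z.~Li and W.-G.~Ma, J. Phys. G {\bf 45}, 055005 (2018), arXiv:1710.11508. We quote the arXiv text.
\bibitem{ACOT} M.~A.~G.~Aivazis, J.~C.~Collins, F.~I.~Olness and W.-K.~Tung, Phys. Rev. D {\bf 50}, 3102 (1994).
\bibitem{CQWW} C.-H.~Chang, C.-F.~Qiao, J.-X.~Wang and X.-G.~Wu, Phys. Rev. D {\bf 72}, 114009 (2005).
\bibitem{Cai} N.~Cai, X.-J.~Zhan and T.-F.~Feng, arXiv:2602.05348.
\bibitem{FONLL} M.~Cacciari, M.~Greco and P.~Nason, JHEP {\bf 05}, 007 (1998).
\bibitem{KKSS} B.~A.~Kniehl, G.~Kramer, I.~Schienbein and H.~Spiesberger, arXiv:1502.01001.
\bibitem{kt} \emph{Heavy-hadron production based on $k_t$-factorization with scale-dependent fragmentation functions}, arXiv:2501.17662.
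\bibitem{MRU} F.~Maltoni, G.~Ridolfi and M.~Ubiali, JHEP {\bf 07}, 022 (2012).
\bibitem{QWG} N.~Brambilla \emph{et al.}, Eur. Phys. J. C {\bf 71}, 1534 (2011), Sec.~4.7.2.
\bibitem{Saleev} V.~A.~Saleev, Mod. Phys. Lett. A {\bf 9}, 1083 (1994).
\bibitem{BJM} E.~Braaten, Y.~Jia and T.~Mehen, Phys. Rev. D {\bf 66}, 014003 (2002).
\bibitem{Sauter} F.~Sauter, Ann. Phys. (Leipzig) {\bf 11}, 454 (1931).
\bibitem{Pratt} R.~H.~Pratt, Phys. Rev. {\bf 117}, 1017 (1960) and {\bf 119}, 1619 (1960); M.~Gavrila, Phys. Rev. {\bf 124}, 1132 (1961).
\bibitem{KKS} J.~H.~K\"uhn, J.~Kaplan and E.~G.~O.~Safiani, Nucl. Phys. B {\bf 157}, 125 (1979); B.~Guberina, J.~H.~K\"uhn, R.~D.~Peccei and R.~R\"uckl, Nucl. Phys. B {\bf 174}, 317 (1980).
\bibitem{CH} R.~Courant and D.~Hilbert, \emph{Methods of Mathematical Physics}, Vol.~I (Interscience, 1953), Ch.~VII.
\bibitem{CT10} H.-L.~Lai \emph{et al.}, Phys. Rev. D {\bf 82}, 074024 (2010).
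\bibitem{KS} J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D {\bf 1}, 2901 (1970).
\end{thebibliography}

\end{document}
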